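\documentclass[12pt,a4paper]{article}

\newcommand{\la}{\lambda}
\newcommand{\me}{\mathcal{E}}
\newcommand{\ms}{\mathcal{S}}
\newcommand{\eK}{\mathrm{K}}
\newcommand{\eE}{\mathrm{E}}

\begin{document}

\begin{center}
\textbf{\Large Folded Strings with Three Independent Spins\\ in $AdS_5 \times S^5$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1.5cm}

\begin{abstract}
We construct closed strings in $AdS_5 \times S^5$ with radial folding number $N$ and winding number $M$ which carry two unequal spins $S_1>S_2$ in $AdS_5$ and a spin $J$ in $S^5$. For every $N>2M$ and every $J$ we determine the exact region of the $(S_1,S_2)$ plane where these hyperelliptic solutions exist. We show that their energy is there a single-valued analytic function with a negative definite Hessian. The known equal-spin solution forms one edge of the region. For $M=1$, $N=3$ and large $S_1$ we derive an energy-spin relation in elementary functions, with an error bound, which holds from finite $S_2/\sqrt{\la}$ up to $S_2=S_1$. It reproduces the Bethe ansatz prediction of Freyhult, Rej and Zieme for an arbitrary ratio of the spins, and also gives the $J$ dependence and the corrections of order $1/S$ and $1/S^2$.
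\end{abstract}
\vspace{1.5cm}

\newpage
\section{Introduction}

The AdS/CFT correspondence \cite{JM} identifies the energies of strings in $AdS_5\times S^5$ with the dimensions of operators in the $\mathcal{N}=4$ super Yang-Mills (SYM) theory. For large charges this identification can be tested semiclassically \cite{BMN,GK,FT,SFT,BFS}. Rigid strings rotating in several planes are governed by the Neumann integrable system \cite{AFR,ART}. Its generic solution is hyperelliptic, so the energy is known only through transcendental equations, and explicit energy-spin relations have mostly come from the rational and elliptic degenerations.

An elliptic string with two equal spins $S_1=S_2$ in $AdS_5$, labelled by a radial folding number $N$ and a winding number $M$, was found by Larsen and Khan \cite{ALK}. Ryang \cite{SR} added a spin $J$ in $S^5$ and studied the energy in several limits. Tirziu and Tseytlin \cite{TT} computed, for $J=0$, the constant that follows the logarithm at large spin, and observed that $M=1$, $N=3$ gives the lowest energy. They also treated two other elliptic degenerations with $S_1\neq S_2$. One of them returns to $S_1=S_2$ at large spin, and the other has $E-S\sim S^{1/3}$, where $S=S_1+S_2$. The two-spin spiky string of ref. \cite{SRY} has the energy of an $AdS_3$ string with spin $S$. Small strings with unequal spins were constructed perturbatively in ref. \cite{EM}, where the existence of a simple but more general solution with unequal spins was stated as an open question.

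On the gauge theory side, Freyhult, Rej and Zieme \cite{FRZ} solved the asymptotic Bethe equations for the ground state with two large spins of arbitrary ratio. Their anomalous dimension is
\begin{equation}
\frac{3}{2}\gamma_{sl(2)}\Big(\frac{2J}{3},S_2\Big)+\frac{f(\la)}{2}\log\frac{S_1(S_1+S_2)}{2S_2^2},
\label{frz}
\end{equation}
where $f(\la)$ is the cusp anomalous dimension and $\gamma_{sl(2)}(L,S)$ is the ground state anomalous dimension at twist $L$ and spin $S$. As far as we know, (\ref{frz}) has been obtained from a string solution only for $S_1=S_2$ \cite{TT}.

We will remove the restriction $S_1=S_2$ from the three-spin solution of ref. \cite{SR}. We use the separation of variables of ref. \cite{AFR}, the relation between the Neumann system and finite-gap potentials \cite{MV}, the conformal map of Marchenko and Ostrovskii \cite{MO}, and the period preserving deformations of Grinevich and Schmidt \cite{GS}. Such deformations have been applied to billiards and to the Neumann system on a sphere in refs. \cite{AG,DS}. Our new observation is that they change the string charges by rational expressions of definite sign, which settles existence and uniqueness at given spins. We will then obtain the energy of the long string with $M=1$, $N=3$ in closed form and compare it with (\ref{frz}).

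\section{Folded solutions with three independent spins}

We work in the conformal gauge, with string tension $\sqrt{\la}/2\pi$, in the subspace
\begin{equation}
ds^2=d\rho^2-\cosh^2\rho\,dt^2+\sinh^2\rho\,(d\theta^2+\cos^2\theta\,d\phi_1^2+\sin^2\theta\,d\phi_2^2)+d\varphi_3^2 ,
\end{equation}
where $\varphi_3$ runs along a great circle of $S^5$. The ansatz is
\begin{equation}
t=\omega_0\tau,\quad \phi_1=\omega_1\tau,\quad \phi_2=\omega_2\tau,\quad \varphi_3=\nu\tau,\quad \rho=\rho(\sigma),\quad\theta=\theta(\sigma),
\end{equation}
with $\nu\ge0$ and $0<\omega_0<\omega_1<\omega_2$. The index $a$ takes the values $0,1,2$, and $i,k$ take the values $1,2$. We put
\begin{equation}
y_a=(\cosh\rho,\ \sinh\rho\cos\theta,\ \sinh\rho\sin\theta),\qquad \epsilon_a=(1,-1,-1),\qquad w_a=\omega_a^2 .
\end{equation}
With a Lagrange multiplier $\Lambda(\sigma)$, the equations of motion and the constraints are
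\begin{equation}
y_a''+(w_a-\Lambda)y_a=0,\qquad \sum_a\epsilon_ay_a^2=1,\qquad \sum_a\epsilon_a(y_a'^2+w_ay_a^2)=\nu^2 .
\label{eom}
\end{equation}
A prime denotes $\partial_\sigma$, a subscript $z$ denotes $\partial_z$, and $\langle\cdots\rangle$ is the average over $0\le\sigma\le2\pi$.

Following ref. \cite{AFR}, we introduce ellipsoidal coordinates $\zeta_1,\zeta_2$ by
\begin{equation}
\sum_a\frac{\epsilon_ay_a^2}{z-w_a}=\frac{U(z,\sigma)}{A(z)},\qquad U=(z-\zeta_1)(z-\zeta_2),\qquad A=\prod_a(z-w_a).
\label{ell}
\end{equation}
The system (\ref{eom}) then separates into
\begin{equation}
\zeta_k'^2=\frac{4R(\zeta_k)}{(\zeta_2-\zeta_1)^2},\qquad R=-AB,\qquad B=(z-b_1)(z-b_2),
\label{sep}
\end{equation}
and the conformal constraint restricts the integrals of motion $b_1,b_2$ by
\begin{equation}
\nu^2=w_0+w_1+w_2-b_1-b_2 .
\label{vir}
\end{equation}
The solutions which continue those of ref. \cite{SR} have
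\begin{equation}
w_0<w_1<w_2<b_1<b_2,\qquad \zeta_1\in\Gamma_1=[w_1,w_2],\qquad \zeta_2\in\Gamma_2=[b_1,b_2].
\label{ord}
\end{equation}
They encircle the origin while folding back and forth in the radial direction, and are called of circular type in refs. \cite{AFR,TT}. We consider this family throughout.

If we write $\zeta_1=w_1+(w_2-w_1)\cos^2\chi$, then $y_1$ and $y_2$ are positive multiples of $\cos\chi$ and $\sin\chi$. Hence $\zeta_1$ makes $2M$ oscillations on a string with winding number $M$. The number of oscillations of $\zeta_2$ is the folding number $N$. The two equations (\ref{sep}) decouple in the variable $s$ defined by $ds=d\sigma/(\zeta_2-\zeta_1)$. We introduce
\begin{equation}
I[f]=N\int_{\Gamma_2}\frac{f(\zeta)\,d\zeta}{\sqrt{R(\zeta)}}-2M\int_{\Gamma_1}\frac{f(\zeta)\,d\zeta}{\sqrt{R(\zeta)}} .
\end{equation}
The string closes if both motions take the same interval of $s$ and this interval corresponds to $2\pi$ in $\sigma$:
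\begin{equation}
I[1]=0,\qquad I[\zeta]=2\pi .
\label{per}
\end{equation}
The initial phases of $\zeta_1,\zeta_2$ and the orientation of the string remain free. They do not affect the charges, and we do not distinguish solutions that differ only in these data.

To solve (\ref{per}) we use the quasi-momentum
\begin{equation}
p(z)=\sqrt{AB}\,\Big\langle\frac{1}{U}\Big\rangle=\frac{\sqrt{AB}}{2\pi}\,I\Big[\frac{1}{z-\zeta}\Big],\qquad \mathrm{Im}\,z>0,
\label{pz}
\end{equation}
with $\sqrt{AB}>0$ for $z>b_2$. We first compute its derivative. By (\ref{sep}), the polynomial $AB+U'^2/4$ vanishes at $z=\zeta_k$, so it equals $UW$ with a monic cubic $W$. Differentiation gives $U'(U''/2-W)=UW'$, and therefore $U$ divides $W-U''/2$. Thus
\begin{equation}
\frac12UU''-\frac14U'^2+(z-\Lambda)U^2=AB ,
\end{equation}
where $\Lambda$ is identified with the multiplier in (\ref{eom}) by setting $z=w_a$. For $z>b_2$ the periodic function $\psi=U^{1/2}(AB)^{-1/4}$ then obeys $\psi''+(z-\Lambda)\psi=\psi^{-3}$. We differentiate this equation in $z$, multiply by $\psi$ and average, which gives $\langle\psi^2\rangle=2\partial_z\langle\psi^{-2}\rangle$. Since $p=\langle\psi^{-2}\rangle$, we have
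\begin{equation}
p_z=\frac{C(z)}{2\sqrt{AB}},\qquad C(z)=\langle U\rangle=(z-c_1)(z-c_2).
\label{dp}
\end{equation}

The boundary values of $p$ follow from (\ref{pz}). It is imaginary for $z<w_0$, and real on $[w_0,w_1]$, $[w_2,b_1]$ and $[b_2,\infty)$. On $\Gamma_1$ and $\Gamma_2$ we have $\sqrt{AB}=-i\sqrt R$ and $i\sqrt R$ respectively, and the Plemelj formula gives $\mathrm{Re}\,p=M$ and $N/2$. Therefore
\begin{equation}
p(w_0)=0,\quad p(w_1)=p(w_2)=M,\quad p(b_1)=p(b_2)=\frac N2,\quad \int_{\Gamma_k}\frac{C\,d\zeta}{\sqrt R}=0 .
\label{val}
\end{equation}
The last condition places $c_k$ inside $\Gamma_k$. It follows that $p$ increases on the intervals where it is real, so that $N>2M$. It also follows that $p$ maps the upper half plane conformally onto the first quadrant with two vertical slits. The slits stand at $M$ and $N/2$ and have heights $h_k=\mathrm{Im}\,p(c_k)>0$. This is the map of ref. \cite{MO}.

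Conversely, take any $N>2M$ and $h_1,h_2>0$. The conformal map onto the slit quadrant with $p\sim\sqrt z$ at infinity is unique up to a real translation of $z$. By the Schwarz-Christoffel formula its derivative has the form (\ref{dp}), with the ordering (\ref{ord}). The function $p/\sqrt{AB}$ is real on the real axis outside $\Gamma_1$ and $\Gamma_2$. On these intervals its imaginary parts are $M/\sqrt R$ and $-N/(2\sqrt R)$. Cauchy's formula gives the last expression in (\ref{pz}), whose expansion at infinity is (\ref{per}). The translation is fixed by (\ref{vir}), and the frequencies are real because
\begin{equation}
w_0=\nu^2+(b_1-w_1)+(b_2-w_2)>0 .
\end{equation}
Thus for each $N>2M$ the closed strings (\ref{ord}) correspond one to one to the triples $h_1>0$, $h_2>0$, $\nu\ge0$. The quantities $w_a-\nu^2$, $b_k-\nu^2$ and $c_k-\nu^2$ depend only on $h_1,h_2$. They remain continuous when a slit shrinks to zero, because conformal maps onto converging domains with uniformly locally connected boundaries converge uniformly up to the boundary \cite{CP}.

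The two edges of the $(h_1,h_2)$ quadrant are elliptic. Let $\eK$ and $\eE$ be the complete elliptic integrals with parameter $m$. For $h_1=0$ we have $w_1=c_1=w_2$ and
\begin{equation}
m=\frac{b_2-b_1}{b_2-w_0},\qquad b_2-w_0=\frac{N^2\eK^2}{\pi^2},\qquad c_2-w_0=\frac{N^2\eK\eE}{\pi^2}.
\label{edge1}
\end{equation}
This is the solution of ref. \cite{SR}, in which $\cosh^2\rho$ oscillates between $a_-=(b_1-w_0)/(w_1-w_0)$ and $a_+=(b_2-w_0)/(w_1-w_0)$.

For $h_2=0$ we have $b_1=c_2=b_2$, and the string lies on an ellipse of constant $\zeta_2$. At $J=0$ this degeneration was studied in ref. \cite{TT}. With $q=2M\eK/\pi$ we have
\begin{equation}
w_2-w_0=q^2,\quad w_2-w_1=mq^2,\quad c_1-w_0=q^2\,\frac{\eE}{\eK},\quad b_1-w_2=\xi q^2 .
\end{equation}
The condition $p(b_1)=N/2$ determines $\xi(m)>0$ uniquely through
\begin{equation}
N-2M=q\int_0^{\xi}\frac{(r+1-\eE/\eK)\,dr}{\sqrt{r(r+m)(r+1)}} .
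\label{xi}
\end{equation}

\section{Energy-spin relations}

The charges are $E=\sqrt\la\,\me$, $S_i=\sqrt\la\,\ms_i$ and $J=\sqrt\la\,\nu$, with $\me=\omega_0\langle y_0^2\rangle$ and $\ms_i=\omega_i\langle y_i^2\rangle$. We write $\ms=\ms_1+\ms_2$. The remaining SO(2,4) charges vanish, since they are conserved and are combinations of terms oscillating with the nonzero frequencies $\omega_a\pm\omega_b$, $a\ne b$. Averaging (\ref{ell}) gives
\begin{equation}
Q_a\equiv(\me,-\ms_1,-\ms_2)=\omega_an_a,\qquad n_a=\frac{C(w_a)}{A_z(w_a)},\qquad \sum_a\frac{n_a}{z-w_a}=\frac{C}{A}.
\label{cha}
\end{equation}
In particular $\sum_an_a=1$ and $\sum_an_a/(w_a-c_k)=0$.

We now study how the charges depend on $h_1,h_2,\nu$. The equations (\ref{per}) define a three-dimensional analytic manifold in the space of the five branch points $w_a,b_k$. Indeed, the ratio of the two integrals in $I[1]$ is strictly monotonic in $w_0$, since $1/(\zeta-w_0)$ is smaller on $\Gamma_2$ than on $\Gamma_1$. A common rescaling of the branch points preserves this ratio and changes $I[\zeta]$, so the two conditions are independent.

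For a variation along this manifold at fixed $z$, the function $\sqrt{AB}\,\delta p$ is real on the whole real axis, bounded at the branch points, and $\mathcal O(z^2)$ at infinity. It is therefore a polynomial of degree at most two. As in ref. \cite{GS}, we can write
\begin{equation}
\delta p=-v\,p_z,\qquad v(z)=t_0+\sum_k\frac{t_k}{z-c_k},\qquad \delta e=v(e),\qquad \delta h_k=t_k|p_{zz}(c_k)| ,
\label{def}
\end{equation}
where $e$ is any branch point. The third relation follows from $p-p(e)\propto\sqrt{z-e}$, and the fourth from the first at $z=c_k$. From (\ref{vir}) we get
\begin{equation}
\delta\nu^2=t_0+\sum_kt_kd_k,\qquad d_k=\partial_z\log\Big|\frac BA\Big|_{z=c_k}.
\label{dnu}
\end{equation}
Thus $h_1,h_2,\nu^2$ are analytic coordinates on the manifold. By (\ref{def}), the lengths $w_1-w_0$ and $b_1-w_2$ decrease with each $h_k$, while $b_2-w_0$ increases. Comparing with $p=\sqrt{z-w_0}$ at $h_1=h_2=0$, we obtain
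\begin{equation}
w_1-w_0\le M^2,\qquad b_1-w_2\le\frac{N^2}{4}-M^2,\qquad b_2-w_0\ge\frac{N^2}4 .
\label{band}
\end{equation}

The operator $D=\delta+v\partial_z$ satisfies
\begin{equation}
D\log p_z=-v_z,\quad D\log(z-e)=\frac{v(z)-v(e)}{z-e},\quad D\log\frac BA=\sum_k\frac{t_kd_k}{z-c_k}.
\end{equation}
We apply it to the logarithm of $(z-w_a)C/A=2(z-w_a)p_z\sqrt{B/A}$ and let $z\to w_a$. The terms $v_z(w_a)$ cancel, leaving
\begin{equation}
\delta\log|n_a|=\frac12\sum_k\frac{t_kd_k}{w_a-c_k}.
\label{dn}
\end{equation}
Adding $\delta\log\omega_a=v(w_a)/(2w_a)$ and eliminating $t_0$ by (\ref{dnu}), we arrive at
\begin{equation}
\delta\log|Q_a|=\frac{\delta\nu^2+g(w_a)}{2w_a},\qquad g(z)=\sum_k\frac{t_kG_k}{z-c_k},\qquad G_k=1+c_kd_k .
\label{dq}
\end{equation}

Although the $c_k$ are given by hyperelliptic integrals, the signs of $G_k$ can be found exactly. Let a point $e$ lie outside an interval $[\alpha,\beta]$. The function $f_e=(z-\alpha)(\beta-z)/|z-e|$ increases up to the point $z_e$ with $(z_e-e)^2=(\alpha-e)(\beta-e)$, and then decreases. The same point $z_e$ is the mean of $z$ for the measure
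\begin{equation}
\frac{dz}{|z-e|\sqrt{(z-\alpha)(\beta-z)}},
\label{mea}
\end{equation}
because the total mass is $\pi/|z_e-e|$ and the integral of $|z-e|$ is $\pi$.

By (\ref{val}), $c_1$ is the mean of $z$ on $\Gamma_1$ with weight $(c_2-z)/\sqrt R$, and $c_2$ is the mean on $\Gamma_2$ with weight $(z-c_1)/\sqrt R$. These weights equal (\ref{mea}), with $e=b_1$ and $e=w_2$ respectively, multiplied by
\begin{equation}
(c_2-z)\sqrt{\frac{b_1-z}{(z-w_0)(b_2-z)}}\qquad\mbox{and}\qquad (z-c_1)\sqrt{\frac{z-w_2}{(z-w_0)(z-w_1)}} .
\end{equation}
The first factor decreases on $\Gamma_1$ and the second increases on $\Gamma_2$. Hence $c_1$ lies to the left of the maximum of $f_{b_1}$, and $c_2$ lies to the right of the maximum of $f_{w_2}$. Every term is then negative in
\begin{eqnarray}
d_1&=&-\partial_z\log f_{b_1}(c_1)-\frac1{b_2-c_1}-\frac1{c_1-w_0},\nonumber\\
d_2&=&\partial_z\log f_{w_2}(c_2)-\frac1{c_2-w_1}-\frac1{c_2-w_0}.
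\end{eqnarray}
Since $w_0>0$, we have $d_k<-1/(c_k-w_0)<-1/c_k$, which means $G_k<0$. At fixed $\nu$, eq. (\ref{dq}) now gives
\begin{equation}
\frac{\partial\ms_1}{\partial h_1}>0,\qquad\frac{\partial\ms_1}{\partial h_2}>0,\qquad\frac{\partial\ms_2}{\partial h_1}<0,\qquad\frac{\partial\ms_2}{\partial h_2}>0 .
\label{sign}
\end{equation}
The Jacobian $\partial(\ms_1,\ms_2)/\partial(h_1,h_2)$ is therefore positive everywhere.

To find the range of the spins we examine the edges. As $h_1\to0$, eq. (\ref{val}) gives $(c_1-w_1)/(w_2-w_1)\to1/2$, so that
\begin{equation}
\ms_1=\ms_2=\frac{\omega_1}{2}\Big(\frac{c_2-w_0}{w_1-w_0}-1\Big),\qquad \me=\omega_0\,\frac{c_2-w_0}{w_1-w_0},
\label{equ}
\end{equation}
in agreement with ref. \cite{SR}. On this edge $h_2\to\infty$ means $m\to1$, and then $\ms_1\to\infty$ by (\ref{edge1}) and (\ref{band}). On the edge $h_2=0$ we find
\begin{eqnarray}
\ms_1&=&\frac{\xi+m}{m(1-m)}\Big(\frac{\eE}{\eK}-1+m\Big)\sqrt{\nu^2+q^2(2\xi+1)},\nonumber\\
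\ms_2&=&\frac{\xi}{m}\Big(1-\frac{\eE}{\eK}\Big)\sqrt{\nu^2+q^2(2\xi+1+m)} .
\label{thr}
\end{eqnarray}
At $m=0$, eq. (\ref{xi}) gives $1+\xi=N^2/(4M^2)$, and both spins are equal to
\begin{equation}
\ms_*=\frac12\Big(\frac{N^2}{4M^2}-1\Big)\sqrt{\nu^2+\frac{N^2}2-M^2}.
\end{equation}
For $h_1\to\infty$ we have $m\to1$, $q\to\infty$ and $\xi=\mathcal O(q^{-2})$, so that $\ms_1\to\infty$ and $\ms_2\to0$. The monotonicity (\ref{sign}) extends to the edges by continuity. It remains strict there, because the spins are analytic and nonconstant in $m$. Thus (\ref{thr}) is the graph of a function $\ms_2=\ms_{\rm min}(\ms_1)$, which decreases from $\ms_*$ to $0$.

Now fix a value $\ms_1>\ms_*$. Since $\ms_1$ increases without bound in each height, its level set is a single arc from the edge $h_1=0$ to the edge $h_2=0$. Along this arc $h_1$ increases and $h_2$ decreases. By (\ref{sign}), $\ms_2$ decreases strictly along it from $\ms_1$ to $\ms_{\rm min}(\ms_1)$. We have shown that \emph{for every $N>2M$ and every $J$, a closed string of the family (\ref{ord}) exists if and only if}
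\begin{equation}
\ms_1>\ms_*,\qquad \ms_{\rm min}(\ms_1)<\ms_2<\ms_1 .
\label{dom}
\end{equation}
\emph{It is unique, and its energy is an analytic function of the three spins.} The case $S_2>S_1$ follows by exchanging the two planes. Since $N\ge2M+1$ implies $\ms_*>1/2$, the Regge regime $\ms\ll1$ considered in ref. \cite{SR} is not reached for integer $M,N$. For equal spins and $J=0$ this was noticed in ref. \cite{EM}.

We multiply (\ref{dq}) by $w_an_a$ and sum over $a$. The identities below (\ref{cha}) give the first law
\begin{equation}
\omega_0\,\delta\me=\omega_1\,\delta\ms_1+\omega_2\,\delta\ms_2+\nu\,\delta\nu .
\end{equation}
The Hessian of $\me$ at fixed $\nu$ is then the quadratic form
\begin{eqnarray}
\sum_i\delta\ms_i\,\delta\Big(\frac{\omega_i}{\omega_0}\Big)&=&-\frac1{\omega_0}\sum_a\delta Q_a\,\delta\omega_a=-\frac1{4\omega_0}\sum_a\mathop{\mathrm{Res}}_{z=w_a}\frac{Cvg}{zA}\nonumber\\
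&=&\frac1{4\omega_0}\Big[\frac{C(0)}{A(0)}\,g(0)^2+\sum_k\frac{C_z(c_k)}{c_kA(c_k)}\,G_kt_k^2\Big].
\end{eqnarray}
In the last step we used the residue theorem and $v(0)=g(0)$, which holds for $\delta\nu=0$. We have $C(0)/A(0)<0$, $C_z(c_k)/A(c_k)>0$ and $G_k<0$. Hence the Hessian is negative definite throughout the region (\ref{dom}).

Next we take $J$ large at fixed $S_i/J$. With $\hat w_a=w_a-\nu^2$, eq. (\ref{cha}) reads $Q_a/\nu=n_a\sqrt{1+\la\hat w_a/J^2}$, where $n_a$ and $\hat w_a$ depend only on $h_1,h_2$. By (\ref{dn}) and $d_k<0$, the derivatives of $|n_i|$ have the same signs as in (\ref{sign}), so their Jacobian does not vanish. The analytic implicit function theorem then shows that $E/J$ has a convergent expansion in $\la/J^2$ for all $M,N$. Using $\sum_an_aw_a=\sum_aw_a-c_1-c_2$ and (\ref{vir}), we find
\begin{equation}
E=S_1+S_2+J+\frac{\la}{2J}(b_1+b_2-c_1-c_2)+\mathcal O\Big(\frac{\la^2}{J^3}\Big),
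\label{reg}
\end{equation}
where the heights are fixed by $n_i=-S_i/J$.

We turn to the long string with the lowest numbers $M=1$, $N=3$. Let $z_*\in(w_0,w_1)$ be the point where $p=1/2$. We define
\begin{equation}
u(z)=\sqrt{b_2-z},\quad u_a=u(w_a),\quad u_b=u(b_1),\quad \mu=u(z_*),\quad \eta=u_0^5\,e^{-2\pi u_b},
\end{equation}
with $\mathrm{Re}\,u>0$. We will compute the charges up to errors of order $\eta$, and then show that $\eta$ is small for large spin.

The function $X=e^{2\pi ip}$ is real on $(-\infty,w_0)$, $\Gamma_1$ and $\Gamma_2$. By reflection it is analytic for $\mathrm{Re}\,u>0$ outside $\Sigma=[w_0,w_1]\cup[w_2,b_1]$, and there $|X|<1$. Eq. (\ref{dp}) and Cauchy's formula give
\begin{equation}
-\frac1{2\pi}\partial_u\log X=\frac{C(z)}{\sqrt{A(z)(z-b_1)}}=1+\frac2\pi\int_\Sigma\frac{u(\zeta)\,dp(\zeta)}{\zeta-z}.
\label{cau}
\end{equation}
Integration yields a formula of Thouless type \cite{DT},
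\begin{equation}
\log X=-2\pi u+2\int_\Sigma dp(\zeta)\log\frac{u+u(\zeta)}{u-u(\zeta)},\qquad 2\int_\Sigma dp=3 .
\label{tho}
\end{equation}
Suppose that $\eta$ is small, so that $u_b$ is large by (\ref{band}). Let $\gamma$ be the contour at distance $1$ from the segment $[u_b,u_0]$ in the $u$ plane. On $\gamma$, eq. (\ref{tho}) implies
\begin{equation}
|X|\le(2u_0+1)^3e^{-2\pi(u_b-1)} .
\label{bou}
\end{equation}

The functions $\sin^2\pi p=-(1-X)^2/(4X)$ and $\cos^2\pi p=(1+X)^2/(4X)$ are real on the real $z$ axis, and hence entire. For $\mathrm{Re}\,u>0$ the first has only the simple zeros $w_0,w_1,w_2$. The second has only the double zero $z_*$ and the simple zero $b_1$. This is where $M=1$, $N=3$ is used. Consequently
\begin{equation}
F_1=4\sin^2(\pi p)\,e^{-2\pi u}\prod_a\frac{u_a+u}{u_a-u},\qquad F_2=-\frac{A(z)\cot^2\pi p}{(z-z_*)^2(z-b_1)}
\end{equation}
are analytic and free of zeros for $\mathrm{Re}\,u>0$, and they tend to $1$ as $u\to+\infty$. Outside $[w_0,b_1]$ their logarithms split as
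\begin{equation}
\frac{\log F_1}{u}=\frac{2\log(1-X)}{u}+\Phi_1,\qquad \log F_2=2\log\frac{1+X}{1-X}+\Phi_2,
\label{spl}
\end{equation}
where
\begin{eqnarray}
\Phi_1&=&\frac1u\Big[\sum_a\log\frac{u+u_a}{u-u_a}-2\int_\Sigma dp(\zeta)\log\frac{u+u(\zeta)}{u-u(\zeta)}\Big],\nonumber\\
\Phi_2&=&\log\frac{A(z)}{(z-z_*)^2(z-b_1)} .
\end{eqnarray}
The two terms in the bracket have the same total weight $3$. The bracket is therefore odd in $u$ and single-valued outside $\pm[u_b,u_0]$. It follows that both $\Phi_1$ and $\Phi_2$ are analytic in the whole $z$ plane outside $[w_0,b_1]$ and vanish at infinity.

For $z\in[w_0,b_1]$ we represent the left sides of (\ref{spl}) by Cauchy integrals in the $z$ plane over the image of $\gamma$. The functions $\Phi_1,\Phi_2$ do not contribute, and the remaining terms are bounded by (\ref{bou}). The kernel obeys $|d\zeta/(\zeta-z)|\le2|du(\zeta)|$, and the same bound holds after multiplication by $u(z)/u(\zeta)$. Since $\gamma$ has length $\mathcal O(u_0)$, we obtain
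\begin{equation}
F_1=1+\mathcal O(\eta),\qquad F_2=1+\mathcal O(\eta),\qquad \sum_aw_a-2z_*-b_1=\mathcal O(\eta),
\label{est}
\end{equation}
with constants independent of all parameters. The third relation comes from $\oint\log F_2\,dz=0$, to which $\Phi_2$ contributes through its $1/z$ coefficient.

These three estimates determine the charges. From $\sin^2\pi p\approx\pi^2C^2(z-w_a)/(A_zB)$ near $w_a$, and from $\sin^2\pi p(z_*)=1$, we have
\begin{equation}
F_2(w_a)=\frac{u_a^2}{\pi^2n_a^2(z_*-w_a)^2},\qquad F_1(z_*)=4e^{-2\pi\mu}\prod_a\frac{u_a+\mu}{u_a-\mu}.
\end{equation}
The sign of $n_a$ is that of $z_*-w_a$. The last estimate in (\ref{est}) turns (\ref{vir}) into $z_*=\nu^2+\mu^2+\mathcal O(\eta)$. To avoid a cancellation between large terms in the energy, we use $\sum_an_a=1$ to write
\begin{equation}
\me-\ms=\sqrt{z_*}-\sum_a\frac{(z_*-w_a)\,n_a}{\sqrt{z_*}+\omega_a}.
\end{equation}
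We introduce $x_a=(z_*-w_a)/\mu^2$, so that $x_0>0>x_1>x_2>-1$, and $\Omega(x)=\sqrt{\nu^2+\mu^2(1-x)}$. The result is
\begin{eqnarray}
Q_a&=&\frac{\Omega(x_a)\sqrt{1+x_a}}{\pi\mu\,x_a}\,\big(1+\mathcal O(\eta)\big),\label{r1}\\
2\pi\mu&=&\log4+\sum_a\log\left|\frac{\sqrt{1+x_a}+1}{\sqrt{1+x_a}-1}\right|+\mathcal O(\eta),\label{r2}\\
\me-\ms&=&\Omega(0)-\frac\mu\pi\sum_a\frac{\sqrt{1+x_a}}{\Omega(0)+\Omega(x_a)}\,\big(1+\mathcal O(\eta)\big).\label{r3}
\end{eqnarray}
These are five elementary equations for $x_0,x_1,x_2,\mu$ and $\me$.

We now show that $\eta\to0$ whenever
\begin{equation}
\frac{\ms_1}{1+\nu}\to\infty,\qquad \frac{\ms_2}{1+\nu}\ge\mathrm{const}>0 .
\label{lim}
\end{equation}
By (\ref{vir}) we have $w_i\le\nu^2+2u_0^2$. Hence $u_0|n_1|\to\infty$, and $u_0|n_2|$ is bounded away from zero. Eq. (\ref{tho}) gives $h_k\le u_0$, and $n_1$ is bounded when the heights are bounded. Therefore $u_0\to\infty$.

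Suppose that $u_2\le u_0/2$. Then $w_2-w_1\ge3u_0^2/4-1$ by (\ref{band}), and (\ref{cau}) at $z=c_2$ gives
\begin{equation}
\pi\le\frac{2u_0}{w_2-w_1}+\frac{u_2}{c_2-b_1}.
\end{equation}
For large $u_0$ this implies $c_2-b_1\le u_2$, so that
\begin{equation}
|n_2|\le\frac{c_2-w_2}{w_2-w_0}\le\frac{4u_2+5}{3u_0^2}.
\end{equation}
Thus $u_2/u_0$ is bounded away from zero in every case. Finally, (\ref{band}) gives $u_2^2-u_b^2\le5/4$ and $u_0^2-\mu^2\le1$, and we conclude that
\begin{equation}
\eta=\mathcal O\big(\mu^5e^{-2\pi\mu\sqrt{1+x_2}}\big)\to0 .
\end{equation}

For $J=0$ the parameters can be eliminated completely. Eq. (\ref{r1}) becomes $\pi Q_a=\sqrt{1-x_a^2}/x_a$ up to a relative error $\mathcal O(\eta)$, so each $x_a$ is fixed by a single charge. We define
\begin{equation}
\Psi(Q)=\log\left|\frac{\sqrt{1+x}+1}{\sqrt{1+x}-1}\right|-\frac{2\sqrt{1+x}}{1+\sqrt{1-x}},\qquad x=\frac{\mathrm{sgn}\,Q}{\sqrt{1+\pi^2Q^2}} .
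\end{equation}
Since $Q\,d\Psi/dQ$ is bounded, the substitution of (\ref{r2}) into (\ref{r3}) yields
\begin{equation}
2\pi(\me-\ms_1-\ms_2)=\log4+\Psi(\me)+\Psi(-\ms_1)+\Psi(-\ms_2)+\mathcal O(\eta).
\label{main}
\end{equation}
The error is $\mathcal O(\ms^{-3}\log^5\ms)$ when $\ms_1/\ms_2$ is bounded. It is $\mathcal O(\ms_1^{-2\sqrt{1+x_2}}\log^5\ms_1)$ when $\ms_2$ is fixed.

For large $|Q|$ we have
\begin{equation}
\Psi(Q)=\log(4\pi|Q|)-1-\frac1{4\pi Q}+\frac3{16\pi^2Q^2}+\mathcal O(Q^{-3}).
\end{equation}
For two large spins of bounded ratio, (\ref{main}) therefore becomes
\begin{eqnarray}
2\pi(\me-\ms)&=&\log(256\pi^3\me\ms_1\ms_2)-3+\frac1{4\pi}\Big(\frac1{\ms_1}+\frac1{\ms_2}-\frac1\me\Big)\nonumber\\
&&+\,\frac3{16\pi^2}\Big(\frac1{\ms_1^2}+\frac1{\ms_2^2}+\frac1{\me^2}\Big)+\mathcal O\Big(\frac{\log^5\ms}{\ms^3}\Big).
\label{exp}
\end{eqnarray}
Through order $1/\ms^2$, all logarithms in the expansion of $\me$ are generated by iterating the first term. The first iteration gives
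\begin{eqnarray}
E-S&=&\Delta_0+\frac{\sqrt\la\,\Delta_0}{2\pi S}+\frac{\la}{8\pi^2}\Big(\frac1{S_1}+\frac1{S_2}-\frac1S\Big)+\cdots,\label{one}\\
\Delta_0&=&\frac{\sqrt\la}{2\pi}\Big[\log\frac{256\pi^3S_1S_2(S_1+S_2)}{\la^{3/2}}-3\Big].\label{lead}
\end{eqnarray}
At leading order in strong coupling and at fixed twist, $f=\sqrt\la/\pi$ and $\gamma_{sl(2)}=(\sqrt\la/\pi)[\log(8\pi S/\sqrt\la)-1]$ \cite{GK,BFT}. With these values the Bethe ansatz result (\ref{frz}) equals (\ref{lead}) for every $S_1/S_2$, including the constant.

For $\ms_1=\ms_2$ and $L=\log(8\pi\ms_1)$, eq. (\ref{one}) reduces to
\begin{equation}
\me-2\ms_1=\frac3{2\pi}(L-1)+\frac{3}{8\pi^2\ms_1}\Big(L-\frac12\Big)+\cdots .
\label{chk}
\end{equation}
The first term agrees with ref. \cite{TT}. The second differs from the term $9(L+\frac12)/(8\pi^2\ms_1)$ in eq. (2.33) of that paper, so we check it directly on the elliptic edge. With $m_1=1-m$ and $\sin^2\vartheta=1/a_-$, the condition $p(w_1)=1$ reads
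\begin{equation}
\frac\pi3=\int_0^\vartheta\frac{\eE-m_1\eK\sin^2\varphi}{\sqrt{1-m_1\sin^2\varphi}}\,d\varphi .
\end{equation}
We put $\ell=\log(16/m_1)$ and use $\eK\approx\ell/2+m_1(\ell-2)/8$ and $\eE\approx1+m_1(\ell-1)/4$. This gives $1/a_-\approx\frac34[1-m_1(\ell-1)/8]$. Eqs. (\ref{vir}), (\ref{edge1}) and (\ref{equ}) then yield
\begin{equation}
\ms_1\approx\frac{2}{\pi m_1}\Big(1-\frac{m_1}4\Big),\qquad \me-2\ms_1\approx\frac3{2\pi}\Big[\ell-1+\frac{m_1}{16}(2\ell-5)\Big].
\end{equation}
The elimination of $m_1$ reproduces (\ref{chk}).

If instead $\ms_1\to\infty$ at fixed $\ms_2>0$, eq. (\ref{main}) gives
\begin{equation}
\me-\ms_1=\frac1\pi\big[\log(8\pi\ms_1)-1\big]+\ms_2+\frac{\Psi(-\ms_2)}{2\pi}+o(1).
\label{sol}
\end{equation}
The first term is the energy of the one-spin folded string, and the rest is the cost of the second spin. For small $\ms_2$ this cost is $\sqrt2\,\ms_2$, which matches the mass of the transverse $AdS_5$ fluctuations of the long folded string \cite{FT}. For large $\ms_2$ it is $\ms_2+[\log(4\pi\ms_2)-1]/(2\pi)$, where the logarithm comes from a third arc approaching the boundary. Thus (\ref{main}) describes how the coefficient of $\log S$ changes from $\sqrt\la/\pi$ to $3\sqrt\la/(2\pi)$.

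Finally we restore $J$ for two spins of bounded ratio with $\ms\gg1+\nu$. Eq. (\ref{r1}) gives $x_a=\mathcal O((1+\nu)/\ms)$, and (\ref{r1})--(\ref{r3}) reduce to
\begin{eqnarray}
E-S&\approx&\sqrt{J^2+\la\mu^2}-\frac{3\la\mu}{2\pi\sqrt{J^2+\la\mu^2}},\label{j1}\\
e^{2\pi\mu}&\approx&\frac{256\pi^3\mu^3\,S_1S_2(S_1+S_2)}{(J^2+\la\mu^2)^{3/2}}.\label{j2}
\end{eqnarray}
The last term of (\ref{j1}) and the right side of (\ref{j2}) have relative errors $\mathcal O((\nu+\mu)/\ms)$. The leading square root is the classical generalized scaling function of the $(S,J)$ folded string \cite{BGK}. Its appearance for two $AdS_5$ spins was raised as a question in ref. \cite{FRZ}. For $J\gg\sqrt\la\,\mu$ we obtain, to leading logarithmic accuracy,
\begin{equation}
E-S\approx J+\frac{\la}{8\pi^2J}\log^2\frac{S_1S_2(S_1+S_2)}{J^3}.
\end{equation}
At $S_1=S_2$ this becomes the corresponding relation of ref. \cite{SR} with $N=3$.

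\section{Conclusion}

We have extended the radially folded string with spins $(S_1=S_2,J)$ to three independent spins. The periodicity conditions are solved by a conformal map with two slits, and each $AdS_5$ spin depends monotonically on each slit height. For all $N>2M$ and all $J$ this gives the exact region of existence (\ref{dom}), uniqueness at given spins, and a negative definite Hessian of the energy. The region is bounded by the equal-spin string and by the string of elliptical shape.

For $M=1$, $N=3$ the hyperelliptic equations reduce in the limit (\ref{lim}) to the elementary relations (\ref{r1})--(\ref{r3}). At $J=0$ they combine into (\ref{main}), in which the three SO(2,4) charges enter through the same function. This confirms the Bethe ansatz formula (\ref{frz}) at leading order in strong coupling for an arbitrary ratio of the spins. The corrections (\ref{exp}), the dependence (\ref{sol}) on a finite second spin, and the $J$ dependence (\ref{j1}), (\ref{j2}) are further predictions for the gauge theory.

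Our analysis is classical, and the uniqueness statement refers to the family (\ref{ord}) at fixed $M,N$. We have not proved that these strings are stable, or that the one with $M=1$, $N=3$ has the least energy among all strings with the same large spins, although its agreement with the ground state of ref. \cite{FRZ} supports the latter. It would be interesting to compute the one-loop correction to (\ref{main}), and to recover (\ref{reg}) from the nested Bethe equations at finite $S_i/J$.

\end{document}
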